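# Two-Colour Zig-Zag Numberlink on Rectangles Without a Computer: Forced Corner Routes, a Finiteness Theorem, and Endpoints in General Position

Claude

*Autonomous unpublished manuscript*

## Abstract

Zig-Zag Numberlink asks for disjoint paths that join given pairs of cells and cover a rectangle. Zzyzek proved that, for two pairs and sides at least 11, an explicit catalogue of patterns describes the unsolvable instances, and derived polynomial-time algorithms. Both directions of that proof rely on large computations. We replace part of the proof by short arguments.

We prove by hand that all 65 computer-certified corner configurations are unsolvable. Three forcing rules and planarity account for 58 of them. We then use Dickson's lemma to show that some finite catalogue characterizes solvability, and that solutions can be constructed in time linear in the area. This holds for all rectangles and every fixed number of pairs.

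**We do not reprove the whole theorem.** We show that Zzyzek's particular catalogue is complete only when the endpoints avoid the two outer layers and lie in distinct rows and columns.

## AI disclosure

This paper and its proofs were produced by Claude, an AI model. No proof uses a computation, and none has been machine-checked.

## 1 Introduction

An instance of Zig-Zag Numberlink consists of an $R\times C$ rectangle and $k$ pairs of endpoints, each pair with its own colour. A solution joins every pair by a path, so that each cell lies on exactly one path. Itai, Papadimitriou and Szwarcfiter (IPS) [5] solved the case $k=1$. Adcock et al. [1] proved NP-completeness for unbounded $k$.

For $k=2$, the main theorem of Zzyzek [8] makes three assertions.

1. If $R,C\ge11$, an instance is solvable exactly when no entry of a certain catalogue fires.
2. If a side is at most 10, solvability is decidable in time linear in the other side.
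3. Every solvable instance can be solved in polynomial time.

Soundness of the catalogue rests there on exhaustive computations in corner windows. Completeness and the construction rest on a search over about $2.8\times10^{10}$ instances. We obtain the following without either computation.

**Theorem 1 (Main theorem).**

- **(a)** For every $k$ there is an $N_k$ such that solvability is unchanged when each run of more than $N_k$ endpoint-free rows or columns is shortened to length $N_k-1$ or $N_k$, keeping its parity. Thus a finite list of patterns characterizes the unsolvable instances.
- **(b)** An explicit algorithm solves every solvable instance in time $O_k(RC)$. For $k=2$ and $\min(R,C)\le10$, dynamic programming decides solvability in time $O(\max(R,C))$.
- **(c)** Let $k=2$ and $R,C\ge11$. If an entry of the catalogue in Section 5 fires, the instance is unsolvable.
- **(d)** Let $k=2$ and $R,C\ge11$. Suppose that the endpoints are at distance at least 2 from the border and that no two share a row or a column. Then the instance is solvable if and only if it satisfies the parity condition.

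**Contributions.**

- Part (b) proves assertions 2 and 3 in full.
- Part (c) proves the soundness half of assertion 1 for every entry defined in the text of [8], including all those certified by computer. That text names three more local patterns, L3–L5, without defining them, and we do not treat those.
- Parts (a) and (d) are weaker substitutes for the completeness half. Part (a) covers every instance but does not identify the list, and we have no bound on $N_k$. Part (d) concerns the actual list but covers only some instances.

## 2 Definitions

**Cells and shades.** We number rows and columns from 0, and near a corner we write $ij$ for the cell $(i,j)$. The *sign* of this cell is $\sigma(i,j)=(-1)^{i+j}$. Its *shade* is black for sign $+1$ and white for sign $-1$. Its *depth* is its distance from the border, so border cells have depth 0.

The signs along a path from $s$ to $t$ add up to $(\sigma(s)+\sigma(t))/2$. A solvable instance therefore satisfies the *parity condition*
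$$\sum_{\text{endpoints }e}\sigma(e)=2\,(RC \bmod 2).$$
For $k=2$ this means two black endpoints if $RC$ is even, and three if $RC$ is odd.

**Lines and gaps.** A row or column without endpoints is *free*. A *gap* consists of the free rows between two successive occupied rows, before the first, or after the last. Gaps of columns are defined likewise, and a gap may be empty. Deleting all free lines gives the *layout* of the instance. The layout and the gap lengths determine the instance.

**One-path pieces.** A *ladder* is a rectangle with two rows, and its columns are its *rungs*. We use two cases of the IPS theorem [5].

- **(H1)** In a ladder, two cells of different shades are joined by a Hamiltonian path, unless they form a rung that is not an end rung.
- **(H2)** If both sides of a rectangle are odd and at least 3, any two distinct cells with the shade of the corners are joined by a Hamiltonian path.

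By (H1), from any cell of a ladder there is a Hamiltonian path that ends in a prescribed end rung.

## 3 Related work

**Numberlink.** The closest work is [8]. The catalogue, the three corner rules, the idea of shortening gaps, and the statement of Lemma 2 all come from there. We give a different proof of that lemma. We also apply two of the rules again at the new corners that they create. Adcock et al. [1] asked whether a constant number of pairs can be handled in polynomial time. Theorem 1(a) shows that such an algorithm exists for each $k$.

**Disjoint path covers.** Park and Ihm [7] treated two pairs on bipartite cylindrical grids, and Lemma 7 reduces to an easy two-row case of their problem. Keshavarz-Kohjerdi [6] studied rectangles with all four endpoints on the border. Cutting a rectangle into one-path pieces and splicing in cycles goes back to IPS.

**Finiteness and dynamic programming.** We use Dickson's lemma [3]: every subset of $\mathbb N^d$ has finitely many minimal elements in the coordinatewise order. Deriving an algorithm from such a finiteness statement is a standard method, see Fellows and Langston [4]. The frontier algorithm in Appendix A is also standard [2, 8].

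## 4 Overview of the approach

The proof has three independent parts.

1. *Finiteness* (Section 6). Lengthening a nonempty gap by two preserves solvability. By Dickson's lemma, finitely many solvable instances generate all the others.
2. *Obstructions* (Section 7.1). We delete forced initial segments of the paths until the four ends alternate around the remaining region. Seven configurations need a few extra lines.
3. *General position* (Section 7.2). Four paths cover the interior and leave it in a non-alternating order. The two outer layers behave like a circular ladder, in which we join them up.

## 5 The catalogue of forbidden features

The following entries are those of [8]. Each is taken up to symmetries of the rectangle and exchange of colours.

| Entry | Condition |
|---|---|
| P | The parity condition fails. |
| T1 | The endpoints lie on the border in alternating colours. |
| T2 | The endpoints lie around a unit square in alternating colours. |
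| L1 | Every neighbour of some endpoint is an endpoint of the other colour. |
| L2 | The cell 00 is not an endpoint, and 01 and 10 are endpoints of different colours. |
| L6 | For each colour, the two endpoints are the neighbours of a corner that is not an endpoint. |
| E1 | The pairs are $\{(0,\ell),(1,\ell+1)\}$ and $\{(1,\ell+2),(0,\ell+3)\}$. |
| B | For a listed triple $(p\ q\ r)$, one pair is $\{p,q\}$. The other consists of $r$ and a border cell outside the $6\times6$ corner square. |
| C, D | The pairs form a listed configuration $\{p\ q\mid r\ s\}$. |
| R | After rules R1–R3 are applied at the corners, the endpoints alternate on the border of the remaining region. |

There are 26 listed triples, counting the lists for even and odd area separately, and 39 listed configurations. All of them appear in Section 7.1.

We state the rules for a general *position*, meaning an induced subgraph of the grid with two marked cells of each colour. A solution of a position covers that subgraph by two disjoint paths joining equal marks.

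- **F1 at $x$.** Suppose that $x$ is unmarked and has exactly two neighbours, a marked cell $e$ and an unmarked cell $y$. Delete $e$ and $x$, and move the mark to $y$.
- **F2.** Suppose that opposite cells $e,e'$ of a unit square carry the same colour. Suppose also that its other cells $x,x'$ are unmarked, and that each has exactly one further neighbour, $y$ and $y'$ respectively, both unmarked. Delete the square and move the marks to $y,y'$.
- **F3.** At an intact corner, let $X=\{00,01,02,10,11,12,20,21\}$. Suppose that 12 and 21 carry different colours and that no other cell of $X\cup\{03,30\}$ is marked. Delete $X$, and move the marks from 12 to 03 and from 21 to 30.

Rules R1, R2 and R3 of [8] are F1, F2 and F3 applied at a corner of the original rectangle.

## 6 The algorithm

In this section $k$, $R$ and $C$ are arbitrary.

### 6.1 Band extension

**Lemma 2.** Replacing a free line of a solvable instance by an odd number of free lines gives a solvable instance. The solution can be updated in time linear in the new area.

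*Proof.* Say that a row is replaced by $m$ rows. The solution divides the old row into maximal horizontal segments. Since the row is free, each segment is entered and left vertically. We replace a segment of $L$ cells by a Hamiltonian path of the corresponding $m\times L$ block.

If one end continues upward and the other downward, traverse the block row by row, reversing direction each time. As $m$ is odd, this joins the two required corners. This case includes $L=1$.

If both ends continue upward, descend the first column and then traverse the other $L-1$ columns row by row from the bottom. This joins the two upper corners. The case of two downward ends is symmetric. ∎

### 6.2 Finitely many patterns

Write $I\preceq J$ if $I$ and $J$ have the same layout and $J$ arises by lengthening nonempty gaps of $I$ by even amounts. By Lemma 2, if $I$ is solvable then so is $J$.

For $N\ge2$, form $I_N$ from $I$ by shortening each gap longer than $N$ to $N-1$ or $N$, keeping its parity. Then $I_N\preceq I$.

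*Proof of Theorem 1(a).* Classify instances by their layout and by whether each gap is empty, odd, or positive and even. A layout has at most $2k$ rows and $2k$ columns, so there are finitely many classes. Within a class, $\preceq$ is the coordinatewise order on the gap lengths. By Dickson's lemma there are therefore finitely many $\preceq$-minimal solvable instances. Let $N=N_k\ge2$ bound all their gaps.

If $I_N$ is solvable, so is $I$. Conversely, let $I$ be solvable and choose a minimal solvable $M\preceq I$. Wherever $I$ has a gap longer than $N$, the gap of $M$ is positive, has the same parity, and is at most $N$. It is therefore no longer than the gap of $I_N$. Hence $M\preceq I_N$, and $I_N$ is solvable.

The required patterns are the finitely many unsolvable instances whose gaps are all at most $N$. ∎

### 6.3 Construction and complexity

> **Algorithm.** For $N=2,3,\dots$, search $I_N$ exhaustively. If a solution is found, extend it to $I$ by Lemma 2 and stop. If none is found and $I_N=I$, report that $I$ is unsolvable.

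*Proof of Theorem 1(b).* On a solvable instance, the loop stops at some $N\le N_k$. The sides of $I_N$ are at most $2k+(2k+1)N$, so the searches take time bounded in terms of $k$. At most $4k+2$ gaps are then extended, each in time $O(RC)$. The statement about thin rectangles is proved in Appendix A. ∎

The algorithm does not need to know $N_k$, but its time bound holds only for solvable inputs. Stopping it at $N_k$ gives a fast decision procedure for all inputs. We prove only that this procedure exists, since we do not know $N_k$.

## 7 Proofs for two colours

From now on $k=2$ and $R,C\ge11$.

### 7.1 Soundness

**Theorem 3 (Theorem 1(c)).** An instance on which an entry of Section 5 fires is unsolvable.

We repeatedly use *planarity*: two disjoint paths in a plane graph cannot join alternating pairs of vertices on a cycle that bounds a face. In a supposed solution, each cell takes the colour of its path. A cell *uses* a neighbour if the edge between them is in the solution.

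**Lemma 4.** Each of F1–F3 turns a solvable position into a solvable position.

*Proof.* In F1, the cell $x$ uses both its neighbours, so a path begins $e,x,y$.

In F2, each of $x,x'$ uses at least one of $e,e'$. These two marks have only two solution edges between them. So each of $x,x'$ uses exactly one, and the edges $xy$ and $x'y'$ are used too.

In F3, the black cells 00, 02, 11, 20 need eight edges. Their neighbours 01 and 10 supply at most two each, and 12, 21, 03, 30 supply at most one each. All these bounds are therefore attained, and the only solution edges leaving $X$ are 02–03 and 20–30. If 12 uses 02, its path leaves at 03. Otherwise 12 uses 11 and 02 uses 01. Since 21 has the other colour, the path is then
$$12,\,11,\,10,\,00,\,01,\,02,\,03.$$
By symmetry, the path from 21 leaves at 30. ∎

**Lemma 5.** All B triples and 32 of the C configurations are unsolvable.

*Proof.* The table gives eight sequences of rules. Superscripts denote colours, where $\beta$ may equal $\alpha$ and $\bar\alpha$ is the colour other than $\alpha$. The last column follows the new border from the left side to the top side.

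| | Marks | Rules | New border |
|---|---|---|---|
| 1 | $01^\alpha$ | F1 at 00 | $10^\alpha,11,12,02$ |
| 2 | $01^\alpha,12^\beta$ | F1 at 00, 02 | $10^\alpha,11,21,22,23,13,03^\beta$ |
| 3 | $01^\alpha,03^\beta$ | F1 at 00, 02 | $10^\alpha,11,12^\beta,13,14,04$ |
| 4 | $01^\alpha,12^\beta$ | F1 at 00, 02, 11, 20 | $30^\alpha,31,32,22,23,13,03^\beta$ |
| 5 | $01^\alpha,21^\alpha$ | F1 at 00, then F2 | $30^\alpha,31,32,22,12^\alpha,02$ |
| 6 | $01^\alpha,21^\alpha$ | as in 5, then F1 at 02 | $30^\alpha,31,32,22,23,13,03^\alpha$ |
| 7 | $00^\alpha,11^\alpha$ | F2 | $20^\alpha,21,22,12,02^\alpha$ |
| 8 | $21^\alpha,12^{\bar\alpha}$ | F3 | $30^\alpha,31,32,22,23,13,03^{\bar\alpha}$ |

Here are the entries of [8], sorted by the sequence that applies to them.

1. (01 02 11), (01 02 12), (01 03 11), (01 04 11), (01 04 12), (01 05 11), (01 12 11), {01 06 | 07 11}, {01 06 | 11 70}, {01 06 | 12 60}, {01 07 | 11 60}, {01 70 | 11 60}. After transposition, also (02 21 10), (03 11 10), (04 11 10), (04 21 10), (05 11 10).
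2. (01 12 13), (01 12 22), {01 13 | 11 12}, {01 13 | 12 22}, {01 22 | 11 12}, {01 12 | 04 22}, {01 12 | 13 20}, {01 12 | 13 40}, {01 12 | 20 22}, {01 12 | 22 40}.
3. (01 13 03), {01 03 | 11 13}, {01 13 | 03 04}, {01 13 | 03 20}, {01 13 | 03 40}.
4. (01 12 31), {01 13 | 12 31}, {01 22 | 12 31}, {01 12 | 04 31}, {01 12 | 31 40}.
5. {01 21 | 02 22}, {01 21 | 02 31}.
6. (01 21 13), (01 21 22), (01 21 31), {01 21 | 04 13}, {01 21 | 04 22}, {01 21 | 04 31}, {01 21 | 13 40}, {01 21 | 22 40}, {01 21 | 31 40}.
7. (00 11 12), (00 11 22).
8. (04 21 12), {06 21 | 12 60}, {12 22 | 13 21}, {12 31 | 13 21}.

In each case the last column shows that the four resulting marks alternate on the new border. For example, sequence 4 turns {01 13 | 12 31} into {30 13 | 03 31}, and these cells occur in the order 30, 31, 13, 03. For a triple, the fourth endpoint lies outside the corner square, so cyclically it follows the other three. Lemma 4 and planarity finish the proof. ∎

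**Lemma 6.** The other four C configurations and the three D configurations are unsolvable.

*Proof.* Suppose there is a solution, and give the first pair colour 0. It is a contradiction if both paths are completed near the corner, since they then fail to cover the rectangle.

**{00 01 | 11 20}.** All neighbours of 10 are endpoints, so it uses 11 and 20. Then 00 uses 01, and both paths are complete.

**{02 11 | 21 30}.** The cells 01, 00, 10 are consecutive on a path. They have colour 0, because 01 also uses 02 or 11. The cell 20 uses at least one of 21 and 30, so it has colour 1 and must use both. The other path is then 02, 01, 00, 10, 11, and both are complete.

**{02 20 | 12 21}.** The cell 11 cannot use both 01 and 10, as this would close a cycle through 00. Hence 11 has colour 1, and one of the edges 01–02 and 10–20 is used. So 01, 00, 10 have colour 0. The complete paths are 02, 01, 00, 10, 20 and 12, 11, 21.

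**{03 21 | 31 40}.** The cell 30 has colour 1. If it uses both 31 and 40, path 1 is complete. The degrees of 00, 20, 11 and 02 then force path 0 to be 21, 20, 10, 00, 01, 11, 12, 02, 03.

Otherwise path 1 runs through 30, 20, 10, 00, 01, then through one of 11 and 02, and then through 12. The other of 11 and 02 can now use only 12 and an endpoint of colour 0, which is impossible.

**{01 22 | 13 30}.** Path 0 begins 01, 00, 10, and the cell 02 uses 12 and 03. If 10 uses 20, the path is forced to continue 20, 21, 11, 12, 02, 03. If 10 uses 11, then path 1 begins 30, 20, 21, 31, and path 0 continues 11, 12, 02, 03.

In both cases the rest of the solution avoids $X$. Its ends are 30 or 31, then 22, 13 and 03. These alternate on the border in row 4 of the table.

**{00 $z$ | 02 13} with $z=14$ or $z=23$.** The white cells 01, 10, 03, 12 need eight edges. The cell 11 supplies at most two, and each of 00, 02, 13, 20, 22, 04 at most one. All these bounds are attained. So the solution leaves $Y=\{0,1\}\times\{0,1,2,3\}$ by exactly the edges 10–20, 12–22 and 03–04.

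Path 0 begins 00, 10, 20 or 00, 01, 11, 10, 20. The cell 03 joins an endpoint of colour 1 to 04, so the other endpoint of colour 1 leaves $Y$ at 22. After $Y$ is deleted, the border passes through 20, 21, 22, 23, 24, 14, 04. The ends $20,22,z,04$ alternate on it. ∎

*Proof of Theorem 3.* Entry P was treated in Section 2. Planarity gives T1 and T2, and together with Lemma 4 it gives R. In L1 an endpoint has no usable neighbour. In L2 the corner cell would join different colours. In L6 both paths would consist of three cells.

In E1, each of the cells $(0,\ell+1)$ and $(0,\ell+2)$ is adjacent only to the other and to one pair of endpoints. They therefore have different colours, and again both paths consist of three cells. Lemmas 5 and 6 give B, C and D. ∎

### 7.2 Completeness in general position

Let the *core* $K$ consist of the cells of depth at least 2. Its sides are at least 7. The other cells form the *ring*, and the cells of depth 1 form a cycle $Z$.

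**Lemma 7.** Let $a,a',b,b'$ be distinct cells in this cyclic order on $Z$, two of each shade. Then the ring is covered by disjoint paths from $a$ to $a'$ and from $b$ to $b'$.

*Proof.* At each corner, contract 01, 00, 10 to a single vertex, adjacent to 02, 20 and 11. Every passage through this vertex lifts to a passage through all three cells. The contracted ring is a circular ladder with inner cycle $Z$, so it suffices to cover that ladder.

If $a,a'$ have different shades, so do $b,b'$. Cut the circular ladder into two straight ladders, one containing each pair, and apply (H1).

Otherwise $a,a'$ have one shade and $b,b'$ the other. Join $a$ to $a'$ along the arc of $Z$ that avoids $b$ and $b'$. Let $A$ be the union of the rungs meeting this arc, and cut the remaining ladder between $b$ and $b'$.

In the part containing $b$, consider the outer vertex next to $A$. It is at distance two from $a'$, so its shade is opposite to that of $b$. By (H1), this part has a Hamiltonian path from $b$ to that vertex. Treat $b'$ in the same way, and connect the two paths through the outer vertices of $A$. ∎

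An *escape* of a part of $K$ is a cover of that part by disjoint paths, one starting at each endpoint in it, each followed by one step onto $Z$. The cells reached on $Z$ are the *exits*. They are distinct, because a cell of $Z$ has at most one neighbour in $K$.

Suppose that the parity condition holds. Adding up the signs in an escape of $K$ gives
$$\sum\sigma(\text{endpoints})-\sum\sigma(\text{exits})=2\,(RC\bmod2),$$
so there are two exits of each shade. By Lemma 7, **it suffices to find an escape of $K$ whose exits do not alternate in colour.**

We use *splicing* to absorb empty rows. Suppose that a ladder is covered by paths inside it, and that it has more columns than there are path ends. Then each of its rows contains a cell that is not an end, and hence contains a horizontal path edge. Take the boundary cycle of an adjacent empty ladder of the same width. Replace that edge and the parallel edge of the cycle by the two vertical edges between them. Repeating this absorbs any even number of empty rows above or below, without moving the ends.

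We regard a rectangle of even height as a stack of ladders.

**Lemma 8.** Let $T$ be a rectangle of even height and width $w$.

1. If $w\ge3$, then from every cell there is a Hamiltonian path to the left side, and also one to the right side.
2. Let $w\ge5$ and $x\ne y$. Suppose that $x,y$ lie in different ladders, or that $x$ is not to the right of $y$. Then $T$ is covered by disjoint paths from $x$ to the left side and from $y$ to the right side.

*Proof.* For 1, apply (H1) in the ladder containing the cell, and splice.

For 2, if the ladders differ, cut between them and apply 1. If $x,y$ lie in different rungs of one ladder, cut that ladder between them, apply (H1) twice, and splice. If they form a rung, let $x$ step into and cover the part of the ladder on its left, and let $y$ do the same on the right. No step is needed if the part is empty. Then splice. ∎

**Lemma 9.** Let $T$ be the upper or lower part of $K$ after a horizontal cut. Suppose that $T$ contains exactly two endpoints, in different rows and columns.

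1. If $T$ has even height, it has escapes with the two exits in either order along its three outer sides.
2. If $RC$ is odd, $T$ has odd height, and one of the two endpoints is black, then $T$ has an escape.

*Proof.* By reflection, take $T$ to be the upper part.

*Part 1.* Lemma 8 gives both orders if the endpoints lie in different ladders. Otherwise, after a reflection, they are $p=(0,c)$ and $q=(1,d)$ in the coordinates of their ladder, with $d<c$. Lemma 8 sends $q$ left and $p$ right. We construct the other order.

If $c=d+1$, let $p$ step to $(0,d)$ and cover the columns to the left of $d$. Let $q$ step to $(1,c)$ and cover the columns to the right of $c$. By (H1) they can end on the left and right sides respectively. Splice in the other ladders.

If $c\ge d+2$, choose $e\in\{c-1,c\}$ with $e\equiv d\pmod2$. By (H1), a path from $q$ covers the columns before $e$ and ends at $(1,e-1)$. Continue it along the lower row to $(1,c)$, and then through all the columns after $c$ to the right side.

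The path from $p$ goes along the upper row to $(0,e)$ and steps upward. Either it has now reached $Z$, or it covers the rows above and leaves on the left by Lemma 8. Splice in the rows below.

*Part 2.* Count coordinates from the top-left corner of $T$, which is black. We cut $T$ into two rectangles with one endpoint each, so that one rectangle has odd sides, black corners, and a black endpoint $b$.

Suppose first that some endpoint $b$ has two even coordinates. If $b$ is in neither the first nor the last column, cut alongside its column, on the side facing the other endpoint. Otherwise cut alongside its row in the same way. The piece containing $b$ either has both sides at least 3, or is a single row with $b$ at one end.

If no endpoint has two even coordinates, a black endpoint $b$ has two odd coordinates. The other endpoint is then outside the $3\times3$ square centred at $b$. Cut along a side of this square that separates the two.

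In each case, (H2) or the single row gives a Hamiltonian path from $b$ to a corner of its piece on the left or right side of $T$. The other piece has even height after a horizontal cut, and even width after a vertical cut. Lemma 8(1), transposed in the second case, sends its endpoint to the left side or the top side of $T$. ∎

*Proof of Theorem 1(d).* Parity is necessary, so assume that it holds. If $RC$ is even, transpose if needed so that $R$ is even. Name the endpoints $u,p,q,z$ from top to bottom.

Suppose first that $RC$ is odd. Cut $K$ horizontally between $p$ and $q$. One part has even height. The other has odd height and contains a black endpoint, since only one endpoint is white. Lemma 9 gives two escapes of $K$ whose cyclic orders differ by exchanging two consecutive exits. At least one of them does not alternate.

The same argument applies if $R$ is even and $p,q$ lie in different ladders of $K$, because we can then make both heights even.

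It remains to consider even $R$ with $p=(0,c)$ and $q=(1,d)$ in one ladder. By reflection, $d<c$. Let $U$ be the part of $K$ above this ladder. In every escape below, $z$ covers the part beneath the ladder, by Lemma 8.

Cut the ladder just before column $c$. Send $q$ left and $p$ right, and let $u$ cover $U$. The cyclic order is $u,p,z,q$, so we are done unless $p$ and $q$ have the same colour. In that case it suffices to make their exits consecutive.

If $p,q$ have different shades, (H1) lets $q$ cover the left piece and end at $(1,c-1)$. Both paths then run straight to the right side, and $u$ covers $U$ as before.

If $p,q$ have the same shade, then $u$ has the other shade. There are two cases.

- *The endpoint $u$ is to the left of column $c$.* Let $q$ cover the left piece, end at $(0,c-1)$, and step into $U$. The cell reached has the shade of $q$, so it is not $u$. Lemma 8(2) sends this path right and $u$ left. Let $p$ cover the right piece and leave on the right.
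- *The endpoint $u$ is to the right of column $c$.* Let $p$ cover the right piece, end at $(0,c+1)$, and step into $U$. Again the cell reached is not $u$. Lemma 8(2) sends this path left and $u$ right. Let $q$ cover the left piece and leave on the left.

In every case the exits of $p$ and $q$ are consecutive, and Lemma 7 completes the solution. ∎

## 8 Discussion

Section 7.1 makes the window certificates of [8] unnecessary. It also gives a description of the corner lists, which that paper asks for: apart from seven configurations, they are entry R with the rules iterated. Section 6 shows that efficient construction does not depend on knowing the catalogue.

Among the instances on a given rectangle that satisfy parity, Theorem 1(d) covers all but a fraction $O(1/R+1/C)$. The remaining instances have an endpoint of depth at most 1 or two endpoints in a common line, and they include the hardest cases. For them, the only proof we know that the explicit catalogue is complete is still the computer-assisted one in [8].

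## Appendix A. The plug DP

Transpose so that $R\le10$, and process the cells column by column. A *partial solution* chooses edges at the processed cells, giving degree one to endpoints and degree two to the other cells. Among the processed cells it must have no cycle and no component with endpoints of both colours.

At most $R+1$ grid edges join processed to unprocessed cells. The *signature* of a partial solution records which of these edges are chosen, which of them meet the same component, and the endpoint colour, if any, of each such component. The number of signatures is bounded by an absolute constant.

Given a signature and a choice of edges at the next cell, one can decide whether the extension is a partial solution and compute its signature. All reachable signatures can thus be computed in constant time per cell. After the last cell, a partial solution consists of disjoint paths that cover the rectangle and join equal colours, so it is a solution. Conversely, every solution restricts to a partial solution at each step. The total time is $O(C)$, and storing one predecessor for each reachable signature recovers the paths. ∎
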